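\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\opt}{\operatorname{OPT}}
\newcommand{\alg}{\operatorname{ALG}}
\newcommand{\len}{\operatorname{len}}

\begin{document}
\title{Nearly Optimal Searching with Predictions in Undirected Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An agent searches an unknown graph for a hidden goal, guided by a prediction at each vertex of its distance to the goal. DePavia, Tani and Vakilian bounded the cost on general graphs by $\opt+\cE_1^-+n\cE_\infty^+$, so a single overestimate may cost an amount proportional to the number of vertices $n$. We remove the dependence on $n$ in undirected graphs. If the maximum degree is $\Delta$, and $\cE_0$ predictions are wrong by at most $\cE_\infty$ each, our algorithm travels $\opt+\tilde O(\Delta^2\cE_0^2\cE_\infty)$. On unweighted graphs we obtain $\opt+\tilde O(\Delta^2\min\{\cE_0^{5/2},\cE_1^{7/3}\})$, where $\cE_1$ is the total error. Each of these bounds is optimal up to logarithmic factors on graphs of maximum degree three, even for randomized algorithms. In particular, the linear dependence on $\cE_0$ that Banerjee, Cohen-Addad, Gupta and Li proved for trees fails on general graphs. We also prove their conjecture that it holds on known graphs of bounded doubling dimension.
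\end{abstract}

\section{Introduction}

In a \emph{graph searching problem}, an agent starts at a vertex $r$ of a graph $G$ and walks until it visits a hidden goal $g$. It pays the distance $\alg$ that it travels, which is compared with $\opt=d_G(r,g)$. In the model of Banerjee et al.~\cite{BCGL}, each vertex $v$ carries a prediction $f(v)$ of $d_G(v,g)$. Correct predictions lead the agent along a shortest path. The question is how much wrong predictions can cost.

When the graph is unknown, two answers are available. On unweighted trees of maximum degree $\Delta$ with $\cE_0$ wrong predictions, cost $(1+\delta)\opt+O(\Delta\cE_0/\delta)$ is achievable for every constant $\delta>0$~\cite{BCGL}. Extending this to general graphs was left open. On general graphs with $n$ vertices, DePavia, Tani and Vakilian~\cite[Theorem 1]{DTV} proved that a greedy rule achieves
\begin{equation}\label{eq:greedy}
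\alg\le\opt+\cE_1^-+n\cE_\infty^+,
\end{equation}
where $\cE_1^-$ is the sum of the underestimates and $\cE_\infty^+$ is the largest overestimate. They showed that the factor $n$ is needed on a star, and asked whether structural assumptions allow better guarantees.

This paper shows that in every undirected graph $n$ can be replaced by a polynomial in $\Delta$ and $\cE_0$. For bounded degree, it determines the best possible dependence on the error up to logarithmic factors.

\paragraph{Related Works} To our knowledge, \eqref{eq:greedy} is the best previous guarantee for unknown general graphs. Without predictions, a goal at distance $d$ in an unweighted graph can be found at a cost nearly linear in the size of the ball of radius $d$~\cite{BDLP}. Visiting all vertices was recently shown to admit a constant competitive ratio~\cite{BCZ}; the benchmark there is a tour of the whole graph. Other kinds of predictions for exploration are studied in~\cite{ELMNS,CHMV}.

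We borrow several ideas. Local minima of a heuristic are a central notion in real-time search~\cite{Korf}. One of our subroutines explores in strips, following Awerbuch et al.~\cite{ABRS}, and combines budgeted trials with binary search, as do Bouchard et al.~\cite{BDLP}. We remove unknown parameters by standard doubling and time-sharing (see, e.g.,~\cite{Kirk}). As in~\cite{BCGL,DTV}, our lower bounds hide the goal among indistinguishable candidates.

\paragraph{Organization} Section~\ref{sec:results} states the results and Section~\ref{sec:prelim} fixes notation. Sections~\ref{sec:weighted} and~\ref{sec:unweighted} give algorithms and lower bounds for weighted and unweighted graphs. Section~\ref{sec:planning} treats known graphs. Full proofs are in Appendix~\ref{sec:proofs}.

\subsection{Summary Of Results}\label{sec:results}

We use the two settings of~\cite{BCGL,DTV}. In both, the agent recognizes $g$ when it visits it.
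\begin{description}
\item[The Exploration Problem] The agent knows only the \emph{known graph}. This consists of the edges incident to visited vertices, their lengths, and the names and predictions of their endpoints.
\item[The Planning Problem] The agent knows $G$ and $f$ from the start.
\end{description}
We write $\cE_0$, $\cE_1$ and $\cE_\infty$ for the number of nonzero entries, the $\ell_1$ norm and the $\ell_\infty$ norm of the error vector $(f(v)-d_G(v,g))_v$.

\paragraph{Exploration On Weighted Graphs} Our first algorithm is never worse than \eqref{eq:greedy} by more than a constant factor in the additive term. It also has a guarantee that does not involve $n$.

\begin{theorem}\label{thm:weighted}
There is a deterministic exploration algorithm, which is given no parameters, such that on every weighted undirected graph of maximum degree $\Delta$,
\[
\alg\le\opt+O\Big(\min\big\{\cE_1^-+n\cE_\infty^+,\ \Delta^2\cE_0^2\,\cE_\infty\log^2(2+\Delta\cE_0)\big\}\Big).
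\]
If a number $\eta\ge\cE_\infty$ is given, then cost $\opt+O(\Delta^2\cE_0^2\eta)$ is achievable.
\end{theorem}

If lengths and predictions are integers, then $\cE_0,\cE_\infty\le\cE_1$, and the cost is $\opt+\tilde O(\Delta^2\cE_1^3)$. None of the exponents in $\Delta^2\cE_0^2\cE_\infty$ can be lowered, and no such bound holds for directed graphs (Theorem~\ref{thm:lbw} and Proposition~\ref{prop:needed}).

\paragraph{Exploration On Unweighted Graphs} With unit lengths, either $\cE_0$ or $\cE_1$ alone controls the cost.

\begin{theorem}\label{thm:unweighted}
There is a deterministic exploration algorithm, which is given no parameters, such that on every unweighted undirected graph of maximum degree $\Delta$,
\[
\alg\le\opt+O\big(\Delta^2M\log^2(2+\Delta M)\big),\qquad M=\min\{\cE_0^{5/2},\cE_1^{7/3}\}.
\]
\end{theorem}

Both exponents $5/2$ and $7/3$ are optimal (Theorem~\ref{thm:lbu}). Table~\ref{tab} collects the bounds.

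\paragraph{Planning Problems} On unweighted graphs of doubling dimension $\alpha$, Banerjee et al.\ proved a planning bound of $\opt+2^{O(\alpha)}\cE_0^2$ and conjectured that $\cE_0^2$ can be replaced by $\cE_0$. A linear bound was proved in~\cite{DTV} for graphs that embed into a path or a cycle with small distortion. We prove the conjecture.

\begin{theorem}\label{thm:planning}
On unweighted undirected graphs of doubling dimension $\alpha$, the planning problem can be solved at cost $\opt+O(2^{4\alpha}\cE_0)$.
\end{theorem}

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|c}
Graphs and predictions & Optimal $\alg-\opt$ & Theorems\\\hline
Real lengths & $\tilde\Theta(\cE_0^2\cE_\infty)$ & \ref{thm:weighted}, \ref{thm:lbw}\\
Integer lengths and predictions & $\tilde\Theta(\cE_1^3)$ & \ref{thm:weighted}, \ref{thm:lbw}\\
Unit lengths, in terms of $\cE_0$ & $\tilde\Theta(\cE_0^{5/2})$ & \ref{thm:unweighted}, \ref{thm:lbu}\\
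Unit lengths, in terms of $\cE_1$ & $\tilde\Theta(\cE_1^{7/3})$ & \ref{thm:unweighted}, \ref{thm:lbu}
\end{tabular}
\caption{Exploration on undirected graphs of any fixed maximum degree $\Delta\ge3$. The tildes hide factors polylogarithmic in $\cE_0$ or $\cE_1$. The upper bounds are deterministic, and the lower bounds hold for randomized algorithms.}\label{tab}
\end{table}

\section{Technical Preliminaries and Notation}\label{sec:prelim}

Graphs are finite, connected and undirected unless stated otherwise, and each edge $uv$ has a length $\len(uv)>0$. Put $d(v)=d_G(v,g)$. A vertex is \emph{correct} if $f(v)=d(v)$ and \emph{wrong} otherwise. A wrong vertex is \emph{overestimated} or \emph{underestimated}. For $v\ne g$, fix a neighbor $\sigma(v)$ on a shortest path from $v$ to $g$. Iterating $\sigma$ gives the \emph{true path} from $v$. Let $Y$ consist of the wrong vertices and their neighbors, so that $|Y|\le(\Delta+1)\cE_0$. Every algorithm halts as soon as it visits $g$.

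\paragraph{Descents} An edge from $u$ to $v$ is \emph{downhill} if $\len(uv)+f(v)\le f(u)$. A \emph{pit} is a vertex with no downhill edge. For every other vertex $u$, a fixed tie-breaking rule chooses a downhill neighbor $\pi(u)$. The \emph{descent} from $u$ is the path $u,\pi(u),\pi(\pi(u)),\dots$, which ends at a pit. We use two facts.
\begin{itemize}
\item[(D1)] Any part of a descent has length at most the drop in $f$ along it. Hence $f+d$ does not increase along a descent.
\item[(D2)] If $v$ and $\sigma(v)$ are correct, the edge from $v$ to $\sigma(v)$ is downhill. Hence every pit other than $g$ lies in $Y$.
\end{itemize}

\paragraph{Excess} The \emph{excess} of a walk from $u$ to $v$ is its length plus $d(v)-d(u)$. Excess is nonnegative and adds under concatenation, and the excess of a complete search is $\alg-\opt$. The \emph{apparent excess} is defined with $f$ in place of $d$. It is also additive, and the agent can compute it.

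\section{Exploration On Weighted Graphs}\label{sec:weighted}

The greedy rule of~\cite{DTV} minimizes distance plus prediction, and it may visit many correct vertices while avoiding one overestimated vertex. We instead look for overestimated vertices on purpose. For any vertex $z$, the triangle inequality gives
\begin{equation}\label{eq:cert}
f(v)-d_G(z,v)>d(z)\quad\Longrightarrow\quad f(v)>d(v).
\end{equation}
The agent does not know $d(z)$, but it can maximize the left side over $v$. We show that this finds a wrong vertex for at least one $z$ in a short list.

Algorithm~\ref{alg:band} takes a parameter $\eta>0$ and works in phases. A phase starts at a pit $s$, sets $b=f(s)$, and grows a set $X$ of visited vertices from $X=\{s\}$. Write $d_X$ for distance in $G[X]$. An \emph{exit} at $v\in X$ is an edge $vw$ with $w\notin X$ such that
\[
\len(vw)+f(w)\le f(v)+2\eta\qquad\text{and}\qquad f(w)\le b+2\eta.
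\]

\begin{algorithm}[h]
\caption{\textsc{BandSearch}$(\eta)$}\label{alg:band}
Follow the descent from the start to its end, and begin a phase. In round $j=1,2,\dots$ of a phase:
\begin{enumerate}
\item Sort $X$ by increasing $f$. Let $L$ be the shortest prefix whose degrees sum to at least $j$, or $L=X$ if there is none.
\item List all exits at vertices of $L$. For each $z\in X$ that is a pit or has a neighbor in $L$, also list one exit $vw$ that maximizes $f(v)-d_X(z,v)$, if any exit exists.
\item For each listed exit $vw$ with $w$ still outside $X$, walk to $v$ and cross to $w$. Follow the descent from $w$, adding its vertices to $X$, until it ends or its next vertex is in $X$. If a vertex with $f<b-2\eta$ is reached, instead follow the descent to its end and begin a new phase.
\end{enumerate}
\end{algorithm}

Between the excursions of step 3, the set $X$ is connected and closed under $\pi$, and its predictions lie in the \emph{band} $I=[b-2\eta,b+2\eta]$.

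\begin{lemma}\label{lem:round}
Suppose $\eta\ge\cE_\infty$. Let $D$ be the sum of the degrees of the wrong vertices whose predictions lie in $I$. Every round $j>D$ finds $g$, ends the phase, or adds a vertex of $Y$ to $X$.
\end{lemma}

Thus a phase has $O(\Delta\cE_0)$ rounds, each with $O(\Delta\cE_0)$ excursions of length $O(\eta)$. A vertex lies in the bands of at most two phases, which gives Theorem~\ref{thm:weighted} when $\eta$ is known. The dependence on the error is optimal up to logarithms.

\begin{theorem}\label{thm:lbw}
For all large $k$ and all $\eta>0$, every randomized algorithm, even for planning, has instances of maximum degree three on which its expected excess is
\begin{itemize}
\item[(a)] $\Omega(k^2\eta/\log^4k)$, with $\cE_0\le k$ and $\cE_\infty\le\eta$;
\item[(b)] $\Omega(k^3/\log^{12}k)$, with integer lengths and predictions and $\cE_1\le k$;
\item[(c)] $\Omega(k^2/\log^4k)$, with unit lengths and $\cE_0\le k$.
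\end{itemize}
\end{theorem}

The construction imitates a star using degree three: it has $q$ terminals, and all but $\tilde O(q)$ of its vertices cannot tell which terminal leads to the goal. The remaining features of Theorem~\ref{thm:weighted} are also necessary.

\begin{proposition}\label{prop:needed}
For all large $\Delta$ and $n$, every randomized exploration algorithm has expected excess
\begin{itemize}
\item[(a)] $\Omega(\Delta^2\cE_\infty)$ on some weighted graph of maximum degree at most $\Delta$ with $\cE_0=2$;
\item[(b)] $\Omega(n)$ on some weighted tree of maximum degree three with $O(n)$ vertices and $\cE_1\le3$;
\item[(c)] $\Omega(n)$ on some unweighted directed graph with $O(n)$ vertices, in-degrees and out-degrees at most two, and $\cE_0,\cE_\infty=O(\log n)$.
\end{itemize}
\end{proposition}

\section{Exploration On Unweighted Graphs}\label{sec:unweighted}

Round each prediction to a nearest integer. This does not increase $\cE_0$ and at most doubles $\cE_1$, so we assume that $f$ is integral. Fix $p\in\{0,1\}$, and suppose for now that we know an integer $E\ge\max\{1,\cE_p\}$. Set
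\[
J=\lceil E^{1/(p+2)}\rceil,\qquad\Lambda=\lfloor E^{1/(p+1)}\rfloor\le\min\{E,J^2\}.
\]
At most $E$ vertices are wrong, and at most $E/J^p\le J^2$ are wrong by $J$ or more.

The \emph{cone} $C_t(u)$ is the set of last vertices of walks $u=v_0,\dots,v_j$ with $j\le\Lambda$ and $f(v_l)\ge t+l$ for all $l$. Put $C(u)=C_{d(u)+1}(u)$. By \eqref{eq:cert}, all vertices of $C(u)$ are overestimated, so $|C(u)|\le E$. Our main subroutine follows the descents that leave this cone, at an average cost of $\tilde O(J)$ each.

\begin{lemma}\label{lem:sweep}
There is a procedure $\textsc{Sweep}(u)$ that starts and ends at $u$, makes $O(\Delta EJ\log(2E))$ moves, and has the following property unless it finds $g$. For every $v\in C(u)$ and every neighbor $w$ of $v$, it visits $w$ and every vertex $x$ on the descent from $w$ with $f(x)\ge d(v)$.
\end{lemma}

Algorithm~\ref{alg:search} moves to vertices of lower prediction whenever it can, and it \emph{rejects} a vertex once it has nothing left to try there. A vertex is \emph{near} $y$ if it is within distance $2E+2$ of $y$ in the known graph. In the call $\textsc{Search}(y)$, the \emph{seeds} are the visited pits, the neighbors of rejected vertices, and the neighbors of $y$.

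\begin{algorithm}[h]
\caption{Exploration with parameters $p$ and $E$}\label{alg:search}
Repeatedly walk to a nearest unrejected vertex $y$ of the known graph and call $\textsc{Search}(y)$.

\smallskip
$\textsc{Search}(y)$ repeatedly executes the first step that applies:
\begin{enumerate}
\item If $y$ has an unrejected neighbor $z$ with $f(z)<f(y)$, move to $z$, call $\textsc{Search}(z)$, and move back.
\item If an unrejected $z$ near $y$ has $f(z)<f(y)$, walk to $z$, call $\textsc{Search}(z)$, and walk back.
\item If a seed $u$ near $y$ has never been swept, walk to $u$, call $\textsc{Sweep}(u)$, and walk back.
\item Reject $y$ and return.
\end{enumerate}
\end{algorithm}

\begin{lemma}\label{lem:reject}
Only underestimated vertices are rejected.
\end{lemma}

The proof shows that if $f(y)\ge d(y)$, the sweeps cover the whole true path from $y$ before step 4 can apply. It follows that only $O(\Delta E)$ seeds are swept, at total cost $\tilde O(\Delta^2E^2J)$. This gives the exponent $2+1/(p+2)$, which cannot be improved.

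\begin{theorem}\label{thm:lbu}
For all large $k$, every randomized exploration algorithm has unweighted instances of maximum degree three on which its expected excess is $\Omega(k^{5/2}/\log^5k)$ with $\cE_0\le k$, and $\Omega(k^{7/3}/\log^{10}k)$ with $\cE_1\le k$.
\end{theorem}

These instances contain many long descents. One of them is cut in the middle and ends at the goal, and the agent must walk along a descent to learn whether it is that one.

\section{Planning}\label{sec:planning}

The doubling dimension of $G$ is $\alpha=\log_2\lambda$, where $\lambda$ is the least number such that every ball is covered by $\lambda$ balls of half its radius. Let
\[
S_t=\big\{s:\ f(u)\ne d_G(u,s)\text{ for at most $t$ vertices }u\big\}.
\]
The algorithm of Banerjee et al.~\cite{BCGL} tours minimum Steiner trees of these sets for geometrically growing $t$. We keep their algorithm and improve the bound on the trees. The diameter bound below is theirs.

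\begin{lemma}\label{lem:steiner}
In an unweighted graph, a nonempty $S_t$ has diameter at most $2t$ and lies in a connected subgraph with at most $4\lambda^4t$ edges.
\end{lemma}

Theorem~\ref{thm:planning} follows by summing over $t$. By Theorem~\ref{thm:lbw}(c), bounded degree cannot replace bounded doubling dimension in it.

\section{Conclusions and Future Directions}

On undirected graphs of bounded degree, the cost of wrong predictions is independent of the size of the graph, and Table~\ref{tab} gives its order up to logarithmic factors. We have not determined those factors. We have also not determined the joint dependence on $\Delta$ and the error: the factor $\Delta^2$ is shown to be necessary only for weighted graphs with two wrong predictions. Finally, it remains open whether the linear bound of Theorem~\ref{thm:planning} holds for exploration on unweighted graphs of bounded doubling dimension.

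\begin{thebibliography}{9}
\bibitem{ABRS} B. Awerbuch, M. Betke, R. Rivest and M. Singh. Piecemeal graph exploration by a mobile robot. \emph{Information and Computation} 152 (1999), 155--172.
\bibitem{BCZ} J. Balig\'acs, C. Coester and M. Zbysi\'nski. Constant-competitive online graph exploration. arXiv:2612.00170, 2026.
\bibitem{BCGL} S. Banerjee, V. Cohen-Addad, A. Gupta and Z. Li. Graph searching with predictions. \emph{ITCS} 2023. arXiv:2212.14220.
\bibitem{BDLP} S. Bouchard, Y. Dieudonn\'e, A. Labourel and A. Pelc. Almost-optimal deterministic treasure hunt in arbitrary graphs. arXiv:2010.14916, 2020.
\bibitem{CHMV} R. Cosson, Y. Huang, M. Mitzenmacher and A. Vakilian. Collective tree exploration with predictions. arXiv:2611.17482, 2026.
\bibitem{DTV} A. DePavia, E. Tani and A. Vakilian. Learning-based algorithms for graph searching problems. \emph{AISTATS} 2024. arXiv:2402.17736.
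\bibitem{ELMNS} F. Eberle, A. Lindermayr, N. Megow, L. N\"olke and J. Schl\"oter. Robustification of online graph exploration methods. arXiv:2112.05422, 2021.
\bibitem{Kirk} D. Kirkpatrick. Hyperbolic dovetailing. \emph{ESA} 2009.
\bibitem{Korf} R. Korf. Real-time heuristic search. \emph{Artificial Intelligence} 42 (1990), 189--211.
\end{thebibliography}

\appendix
\section{Missing Proofs}\label{sec:proofs}

\subsection{Upper Bounds For Section~\ref{sec:weighted}}

\begin{proof}[\bf Proof of Lemma~\ref{lem:round}]
Assume that the round neither finds $g$ nor ends the phase, and let $X$ denote the set at the start of the round. If $X$ has a correct vertex with prediction below $b+\eta$, let $y$ be the first one in sorted order and put $\mu=f(y)$. Otherwise put $y=s$ and $\mu=b+\eta$. In both cases:
\begin{itemize}
\item $d(y)\le\mu\le b+\eta$;
\item every vertex of $X$ with $f<\mu$ is wrong;
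\item $L$ contains $y$ and every vertex of $X$ with $f<\mu$, because $j>D$.
\end{itemize}
Let $vw$ be the first edge that leaves $X$ on the true path from $y$. Since $\len(vw)=d(v)-d(w)$, we have $\len(vw)+f(w)-f(v)\le2\eta$. Also $f(w)\le d(w)+\eta\le b+2\eta$. So $vw$ is an exit.

\emph{Case 1: $v=y$ or $f(v)<\mu$.} Then $v\in L$, so $w$ is added during the round. If $v$ or $w$ is wrong, then $w\in Y$. Otherwise $v=y$ and $f(w)=d(w)<\mu$. Let $x$ be the last vertex outside $X$ on the descent from $w$. It is added during the round, by closure under $\pi$. Either $x$ is a pit, or $\pi(x)$ is a vertex of $X$ with $f<\mu$ and so is wrong. In both cases $x\in Y$.

\emph{Case 2: $v\ne y$ and $f(v)\ge\mu$.} We find a vertex $z$, among those considered in step 2, with
\begin{equation}\label{eq:score}
f(v)-d_X(z,v)>d(z).
\end{equation}
If $f(v)+d(v)\ge2\mu$, take $z=\sigma(y)$. This is a vertex of $X$ adjacent to $y\in L$, and $d(z)<\mu$. The true path from $z$ to $v$ lies in $X$, so
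\[
f(v)-d_X(z,v)=f(v)+d(v)-d(z)\ge2\mu-d(z)>d(z).
\]
If $f(v)+d(v)<2\mu$, let $z$ be the last vertex with $f\ge\mu$ on the descent from $v$. Either $z$ is a pit or $\pi(z)\in L$. By (D1), $f(z)+d(z)<2\mu\le2f(z)$, and so $f(v)-d_X(z,v)\ge f(z)>d(z)$.

The exit $v'w'$ listed for $z$ is a maximizer, so $v'$ also satisfies \eqref{eq:score}. Since $d_X\ge d_G$, the vertex $v'$ is wrong by \eqref{eq:cert}. Hence $w'\in Y$, and $w'$ is added during the round.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:weighted}]
If $\cE_0=0$, the first descent is a shortest path to $g$. Assume $\cE_0\ge1$.

\emph{Known $\eta$.} Consider a phase, and let $K=D+|\{v\in Y:f(v)\in I\}|$. Since $s\in Y$, we have $K\ge1$. By Lemma~\ref{lem:round} the phase has at most $K+1$ rounds. By (D2), $X$ contains at most $K$ pits. The degrees in $L$ sum to at most $j+\Delta$, so each round lists $O(K+\Delta)$ exits.

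By (D1), every vertex of $X$ is within $d_X$-distance $4\eta$ of the pit that ends its descent. Crossing an exit $vw$ and descending to a vertex $x$ costs at most $2\eta+f(v)-f(x)$. This is at most $6\eta$ if the phase does not end. Thus every new pit is within $10\eta$ of an older one, and the pits are joined by a tree of walks in $G[X]$, each of length at most $10\eta$. To execute step 3, the agent tours this tree from $s$ and serves each listed exit by a round trip from the corresponding pit. A round therefore costs $O((K+\Delta)\eta)$. Including its final descent, the phase has apparent excess $O(K(K+\Delta)\eta)$.

The value $b$ drops by more than $2\eta$ between phases, so each prediction lies in at most two bands. Hence the values $K$ sum to $O(\Delta\cE_0)$ over all phases, and the total apparent excess is $O(\Delta^2\cE_0^2\eta)$. The excess differs from it by at most $2\eta$.

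\emph{No parameters.} Let $\varepsilon$ be the largest overestimate plus the largest underestimate. Then $\varepsilon\le2\cE_\infty$ and $\varepsilon\le\cE_1^-+n\cE_\infty^+$. The excess and apparent excess of any walk differ by at most $\varepsilon$.

First follow the descent from $r$, whose apparent excess is at most zero. If it does not meet $g$, it ends at a pit $x\neq g$. Put
\[
\gamma=\min_{u\sim x}\big(\len(xu)+f(u)-f(x)\big)>0.
\]
Taking $u=\sigma(x)$ shows that $\gamma\le\varepsilon$.

A \emph{run with budget $B$} starts an algorithm afresh at the current vertex, and interrupts it just before a move that would raise its apparent excess above $B$. A run of \textsc{BandSearch} also stops if $L=X$ and the list is empty, which can happen only when $\eta<\cE_\infty$. Every run is then finite. In stage $i=1,2,\dots$, put $B_i=2^i\gamma$ and do the following:
\begin{itemize}
\item run the greedy algorithm of \eqref{eq:greedy} with budget $B_i$;
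\item for $j=1,\dots,i$, run $\textsc{BandSearch}(2^{i-j}\gamma)$ with budget $B_i/j^2$.
\end{itemize}
Stage $i$ has apparent excess at most $3B_i$. If $g$ is found in stage $i$, then $\alg\le\opt+\varepsilon+6B_i$.

An algorithm that would find $g$ with excess at most $A$ is not interrupted when its budget is at least $A+\varepsilon$, because no prefix of its walk has excess above $A$. So the greedy run succeeds once $B_i\ge2(\cE_1^-+n\cE_\infty^+)$. For the other bound, let $h\ge0$ be least with $\eta:=2^h\gamma\ge\cE_\infty$, so that $\eta\le2\cE_\infty$. In stage $h+j$, $\textsc{BandSearch}(\eta)$ has budget $2^j\eta/j^2$. This suffices for some $j$ with $2^j=O(\Delta^2\cE_0^2\log^2(2+\Delta\cE_0))$, and $B_{h+j}=2^j\eta$.
\end{proof}

\subsection{Upper Bounds For Section~\ref{sec:unweighted}}

\begin{proof}[\bf Proof of Lemma~\ref{lem:sweep}]
The procedure has three steps.

\emph{Step 1: estimate $d(u)$.} Visit $2E+1$ vertices by depth-first search from $u$, and return. If the graph is smaller, this finds $g$. These vertices are within distance $2E$ of $u$, and most of them are correct. So their median prediction $\theta$ satisfies $|\theta-d(u)|\le2E$. The set $T$ of integers in $[\theta-3E,\theta+3E]$ therefore contains $d(u)+1$, and it contains $d(v)$ for every $v\in C(u)$.

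\emph{Step 2: find a cone containing $C(u)$.} For a given $t$, we can test whether $|C_t(u)|\le E$ in $O(EJ)$ moves, and visit the whole cone if so. The cone is empty if $f(u)<t$. Otherwise, let the \emph{rank} of a cone vertex be the least length of a walk witnessing its membership. Every prefix of a shortest witness is a shortest witness.

Suppose all vertices of rank at most $iJ$ have been visited. They induce a connected subgraph, and the agent can compute their ranks. If there are more than $E$ of them, the test fails. Otherwise the agent tours them in at most $2E$ moves. At each vertex $s$ of rank $iJ$, it looks in the known graph for a walk $s=s_0,\dots,s_m$ such that
\[
m\le\min\{J,\Lambda-iJ\},\qquad f(s_l)\ge t+iJ+l\ \text{ for all }l,\qquad s_m\text{ is unvisited}.
\]
While such a walk exists, the agent follows it and returns. Each trip visits a new vertex of the cone, so the test can fail after $E+1$ trips in total. After the tour, all vertices of rank at most $(i+1)J$ have been visited: the first unvisited vertex on a shortest witness would have allowed another trip. There are at most $\Lambda/J+1\le J+1$ tours, and each trip costs at most $2J$. This proves the claim about the test.

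Cones grow as $t$ decreases, and $t=d(u)+1$ passes the test. Binary search finds the least passing $t\in T$. Its cone $C$ has been visited, has at most $E$ vertices, and contains $C(u)$.

\emph{Step 3: follow the descents.} Cut an Euler tour of a spanning tree of $C$ into $O(E/J)$ pieces of at most $J$ moves each. For a piece $Q$, let $W$ consist of its vertices and their neighbors, and visit all of $W$. Let $U_t$ be the set of vertices with $f\ge t$ on the descents from $W$, and put
\[
\beta=3J|W|+2J^2=O(\Delta J^2).
\]
We can test whether $|U_t|\le\beta$ in $O(\beta)$ moves, and visit all of $U_t$ if so. To do this, take the vertices of $W$ in turn while walking along $Q$. Follow each descent until it ends, drops below $t$, or meets a vertex already counted in this test, and then walk back. Stop if the count exceeds $\beta$. By binary search, the agent visits $U_t$ for the least passing $t\in T$, if there is one.

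It remains to show that $t=d(v)$ passes for every $v\in Q\cap C(u)$. The procedure just described, run without the limit $\beta$, partitions $U_t$ into at most $|W|$ paths. Consider one of them, $x_0,\dots,x_{m-1}$. We have $d(x_0)\le t+2J$ and $f(x_{m-1})\ge t$. Therefore
\[
f(x_l)-d(x_l)\ge(t+m-1-l)-(t+2J+l)=m-1-2l-2J.
\]
So at least $(m-3J)/2$ vertices of this path are wrong by $J$ or more. The graph has at most $J^2$ such vertices. Summing over the paths gives $|U_t|\le3J|W|+2J^2=\beta$.

Step 3 costs $O((E/J)\cdot\Delta J^2\log(2E))$, which dominates the other steps.
\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{lem:reject}]
Suppose $y$ is the first rejected vertex with $\mu:=f(y)\ge d(y)$, and consider the moment just before its rejection. Every vertex near $y$ with $f<\mu$ has been rejected, and so is wrong. Every seed near $y$ has been swept.

Call a simple path $v_0,\dots,v_j$ a \emph{ladder} if $v_0$ has been swept and
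\[
f(v_l)\ge\mu+l,\qquad d(v_l)\le\mu-1-l\qquad(0\le l\le j).
\]
The vertex $v_l$ is wrong by at least $2l+1$, so $(j+1)^{p+1}\le E$ and $j\le\Lambda$. Since $\mu\ge d(v_0)+1$, every vertex of a ladder lies in $C(v_0)$.

Let $y=y_0,y_1,\dots$ be the true path from $y$. We prove by induction that each $y_i$ with $i\ge1$ has been visited, and is either rejected or the last vertex of a ladder. Then $g$ has been visited, which is a contradiction.

Assume the claim for $y_1,\dots,y_i$, where $i\ge0$. These vertices are all wrong, so $i\le E$. Thus $w=y_{i+1}$ is within distance $E+1$ of $y$ in the known graph. If $f(w)<\mu$, then $w$ is rejected, and hence visited. So assume $f(w)\ge\mu$.

If $i=0$ or $y_i$ is rejected, then $w$ is a seed near $y$ and has been swept. As $d(w)\le\mu-1$, it is a ladder by itself.

Otherwise $y_i$ ends a ladder $v_0,\dots,v_j$, and $d(w)\le\mu-2-j$. By Lemma~\ref{lem:sweep}, $\textsc{Sweep}(v_0)$ visited $w$ and the part $w=x_0,\dots,x_s$ of its descent on which $f\ge\mu$. If $w$ already lies on the ladder, it ends a prefix of the ladder. If not, and $f(w)\ge\mu+j+1$, we append $w$ to the ladder.

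In the remaining case, $s\le f(w)-\mu\le j\le E$. Either $x_s$ is a pit, or $\pi(x_s)$ is a vertex near $y$ with $f<\mu$ and so is rejected. In both cases $x_s$ is a seed near $y$, and it has been swept. For $0\le l\le s$,
\[
f(x_{s-l})\ge\mu+l,\qquad d(x_{s-l})\le d(w)+s-l\le\mu-2-l.
\]
Hence $x_s,\dots,x_0$ is a ladder ending at $w$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:unweighted}]
Call the forward moves of step 1 of \textsc{Search} \emph{free}, and all other moves \emph{paid}. Predictions decrease strictly along the stack of active calls, and a finished call rejects its argument. So \textsc{Search} is called at most once on each vertex. An unrejected vertex of the known graph exists as long as $g$ is unvisited, so the algorithm eventually finds $g$.

\emph{Paid moves when $E\ge\cE_p$.} By Lemma~\ref{lem:reject}, at most $E$ calls return. Hence there are at most $E$ backward moves in step 1. There are also at most $E+1$ top-level calls, each preceded by a walk of length at most $E$.

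Call $y$ \emph{stuck} if step 1 fails to apply at some point in $\textsc{Search}(y)$. If $y$ is stuck and correct, then $\sigma(y)$ is wrong, since otherwise step 1 would apply to $\sigma(y)$. Calls on correct vertices never return, so these vertices lie on the stack together and have distinct values of $f=d$. Their successors $\sigma(y)$ are therefore distinct. It follows that at most $2E$ vertices are stuck: at most $E$ wrong ones and at most $E$ correct ones.

Each stuck vertex makes at most one call that does not return. So step 2 is executed at most $3E$ times, at a cost of $O(E)$ each. Every swept vertex is a pit, a neighbor of a rejected vertex, or a neighbor of a stuck vertex. So step 3 is executed $O(\Delta E)$ times. By Lemma~\ref{lem:sweep}, the number of paid moves is
\begin{equation}\label{eq:paid}
O\big(\Delta^2E^{2+1/(p+2)}\log(2E)\big).
\end{equation}

\emph{Excess for arbitrary $p$ and $E$.} Consider a run with at most $B$ paid moves, where $E$ may be too small. In that case a sweep simply skips any search in which no level passes. Every move has excess at most two, and a free move between correct vertices has excess zero. At most $\cE_0$ free moves enter a wrong vertex. At most $\cE_0+B$ free moves leave a wrong vertex, since two free moves out of the same vertex are separated by a paid move back to it. The run thus has excess at most $4(B+\cE_0)$.

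\emph{No parameters.} For $B=2,4,8,\dots$, each $p\in\{0,1\}$, and each $E\in\{1,2,4,\dots,B\}$, start Algorithm~\ref{alg:search} afresh at the current vertex and stop it before paid move number $B+1$. If all rounded predictions are correct, the first run follows a shortest path. Otherwise $1\le\cE_0=O(M)$ for the rounded predictions, and by \eqref{eq:paid} the goal is found by the time $B$ reaches some $B^*=O(\Delta^2M\log(2+M))$. The total excess is
\[
O(B^*\log B^*+\cE_0\log^2B^*)=O\big(\Delta^2M\log^2(2+\Delta M)\big).\qedhere
\]
\end{proof}

\subsection{Lower Bounds For Sections~\ref{sec:weighted} and~\ref{sec:unweighted}}

All the lower bounds use the following form of Yao's principle.

\begin{lemma}\label{lem:sites}
Fix a graph $G^\circ$, a start vertex, predictions, and $m$ disjoint vertex sets, called \emph{sites}, at pairwise distance at least $\delta$. Let instance $t$ place the goal in site $t$, possibly after deleting an edge inside that site. Every randomized exploration algorithm has expected cost at least $(m-1)\delta/2$ on one of these instances. If no edges are deleted, the same holds for planning.
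\end{lemma}

\begin{proof}
Fix the random choices and run the algorithm on $G^\circ$ with no goal. On instance $t$ it behaves identically until it first visits site $t$. The $i$th site to be reached is reached at cost at least $(i-1)\delta$, and a site that is never reached gives an instance on which the algorithm fails. Average over $t$ and over the random choices.
\end{proof}

\begin{lemma}\label{lem:star}
Let $a\ge2$, $q=2^a$ and $R=3a^2$. There is an unweighted graph $\Gamma$ of maximum degree three and diameter $O(a^2)$, with $q$ \emph{terminals} of degree two, and a function $F$ on its vertices with integer values in $[0,O(a^2)]$, such that:
\begin{itemize}
\item[(i)] distinct terminals are at distance $2R$, and $F=2R$ on terminals;
\item[(ii)] for each terminal $b$, we have $F(v)=d_\Gamma(v,b)$ for all but $O(qa^2)$ vertices $v$.
\end{itemize}
\end{lemma}

\begin{proof}
For $1\le i\le q$, let $B_i$ be a complete binary tree of depth $a$, with every edge replaced by a path of length $3a$. Its root is the terminal $b_i$, and its leaves $m_{i1},\dots,m_{iq}$ are at depth $R$. Identify $m_{ij}$ with $m_{ji}$. Call the vertices $m_{ij}$ \emph{ports}, and call a port \emph{ordinary} if $i\ne j$. Add a hub $h$ and two trees rooted at it:
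\begin{itemize}
\item a complete binary tree $A$ of depth $a$ whose leaves are the ports $m_{ii}$;
\item a tree $A'$ of maximum degree three, in which $h$ has degree one, with $\binom q2\le2^{2a-1}$ leaves, all at depth $2a$.
\end{itemize}
Join the leaves of $A'$ to distinct ordinary ports by paths of length $3a$, called \emph{spokes}. The degree bounds hold, and every vertex is within $R+5a$ of $h$. For $i\ne j$, a path from $b_i$ to $b_j$ uses at least $R$ edges in each of $B_i$ and $B_j$, so $d_\Gamma(b_i,b_j)=2R$. Define $F=2R$ on terminals, and $F(v)=R+a+d_\Gamma(v,h)$ elsewhere. This proves (i).

For (ii), fix $j$ and let $P$ be the set of leaves of $B_j$. Outside $B_j$ we have $d_\Gamma(v,b_j)=R+d_\Gamma(v,P)$. Moreover $d_\Gamma(h,P)=a$. Call $v$ \emph{exceptional} if it lies in $B_j$, in $A$, or on a spoke ending in $P$, or if it lies in some $B_i$ with $i\ne j$ at distance less than $3a$ in $B_i$ from the path from $b_i$ to $m_{ij}$ or to $m_{ii}$. There are $O(qa^2)$ exceptional vertices, and they include the terminals.

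Let $v$ be any other vertex, and let $Q$ be a shortest path from $v$ to $P$. It suffices to show that $|Q|\ge d_\Gamma(v,h)+a$. This is clear if $Q$ contains $h$, so assume that it does not. We use two facts about an ordinary port $m$. First, $d_\Gamma(m,h)\le5a$. Second, a path from $m$ to another port that avoids $h$ has length at least $6a$, because it crosses two subdivided edges or two spokes.

Let $m$ be the first port on $Q$. If $m$ is ordinary and $m\notin P$, these facts give
\[
|Q|\ge d_\Gamma(v,m)+6a\ge d_\Gamma(v,h)+a.
\]
Otherwise there are two possibilities.

Suppose $v$ lies in $A'$ or inside a spoke. Then $m\in P$, and $Q$ crosses the entire spoke of $m$ from some $x\in A'$. Since $d_\Gamma(x,h)\le2a$, we get $|Q|\ge d_\Gamma(v,x)+3a\ge d_\Gamma(v,h)+a$.

Suppose $v$ lies in $B_i$, at height $c$ above the leaves. Then $m\in\{m_{ij},m_{ii}\}$. As $v$ is not exceptional, $Q$ climbs at least $3a$ in $B_i$ before descending to $m$, so $|Q|\ge c+6a$. The leaves below $v$ are ordinary, so $d_\Gamma(v,h)\le c+5a$, as required.
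\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:lbw}]
To each terminal of $\Gamma$, attach by one edge a complete binary tree with $q$ leaves. To each leaf attach a pendant edge of integer length $W$. The $q^2$ pendant vertices are the sites. They are at depth $D=a+1+W$ below their terminals and at pairwise distance at least $2W$. Start at a terminal. Put $f=D+F$ on $\Gamma$, and $f=D+2R+\text{depth}$ on the trees.

Suppose $g$ lies below $b_j$. By Lemma~\ref{lem:star}, the other trees are correct, and $\Gamma$ has $O(qa^2)$ errors of size $O(a^2)$. A vertex $v$ below $b_j$ has error $2R+2s(v)$, where $s(v)$ is the depth of the lowest common ancestor of $v$ and $g$. This is $O(a^2)$ unless $v=g$. Hence
\[
\cE_0=O(qa^2),\qquad\cE_\infty=O(a^2+W),\qquad\cE_1=O(qa^4+W),\qquad\opt=O(a^2+W).
\]
By Lemma~\ref{lem:sites} the expected excess is $\Omega(q^2W)$. For (a), take $q=\Theta(k/\log^2k)$ and $W=q$, and rescale lengths and predictions. For (b), take $W=q=\Theta(k/\log^4k)$. For (c), take $q=\Theta(k/\log^2k)$ and $W=1$.
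\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{prop:needed}]
Each part follows from Lemma~\ref{lem:sites}.

(a) Let $q=\lfloor\Delta/2\rfloor$. For $1\le i,l\le q$, take edges $rx_i$, $rx_i'$, $x_i'y_{il}'$ and $y_{il}y_{il}'$ of length $1$, and edges $x_iy_{il}$ of length $4$. Put $f(r)=5$, $f(x_i)=f(x_i')=6$, $f(y_{il}')=7$ and $f(y_{il})=8$. The $q^2$ sites are the pairs $\{y_{il},y_{il}'\}$. Instance $(i,l)$ deletes the edge $y_{il}y_{il}'$ and has goal $y_{il}$. Only $x_i$ and the goal are wrong, $\cE_\infty=8$, and $\opt=5$.

(b) Take a path on $n$ vertices with edges of length $1/(2n^2)$, and attach a pendant edge of length $1$ to each vertex. Predict $1$ on the path and $2$ at the leaves, which are the sites. The goal has error $2$, and every other vertex has error at most $1/(2n)$.

(c) Take two complete binary trees of depth $h=\lceil\log_2n\rceil$ that share their root $r$ and their leaves. Direct the first away from $r$ and the second toward $r$. The leaves are the sites. Predict $h+\text{depth}$ in the second tree, and $3h-\text{depth}$ at the other vertices of the first. Only the $h$ vertices after $r$ on the path from $r$ to $g$ are wrong, each by $2h$.
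\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:lbu}]
Fix $p\in\{0,1\}$ and a large power of two $\ell$. Let $q=2^a=\ell^{p+2}$ and $z=2a+1$. Take $\Gamma$ from Lemma~\ref{lem:star}, name its terminals $b_0,\dots,b_{q-1}$, and start at $b_0$.

\emph{The graph.} For $i\ge1$, grow a tree $T_i$ from $b_i$ in five layers:
\begin{enumerate}
\item a single edge;
\item a complete binary tree with $\ell^{p+1}$ leaves;
\item a path of length $\ell$ from each leaf;
\item a complete binary tree with $\ell$ leaves from the end of each path;
\item a path of length $R+z$ from each leaf.
\end{enumerate}
The subtrees formed by layers 3--5 are the \emph{arms}. The leaves of $T_i$ are its \emph{ends}. There are $q$ of them, all at depth $H=1+a+\ell+R+z=O(\ell)$.

From $b_0$, grow a tree $T_0$ consisting of an edge followed by a binary tree with $(q-1)q$ leaves, all at depth $z$. Join these leaves to distinct ends by paths of length $H-z$, called \emph{links}. Measure depth on a link from $b_0$, through $T_0$ and along the link. Then an end has depth $H$ from both sides. This graph is $G^\circ$, and it has maximum degree three. With $D=H+\ell/2$, put
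\[
f=D+F\ \text{ on }\Gamma,\qquad f=D+2R+\text{depth}\ \text{ on the trees and links}.
\]
For an end $t$, instance $t$ has its goal $g$ on the link of $t$, at distance $\ell/2$ from $t$. It deletes the next edge of that link in the direction of $T_0$. The endpoints of this edge form site $t$. Each site is at distance at least $\ell/2$ from both endpoints of its link, so the sites are at pairwise distance at least $\ell$.

\emph{The true distances.} Let $t\in T_j$. For $v\in T_j$, let $s(v)$ be the depth of the lowest common ancestor of $v$ and $t$. Define $\psi$ as follows:
\begin{itemize}
\item on $\Gamma$, put $\psi=D+d_\Gamma(\cdot,b_j)$;
\item on $T_j$, and on the link of $t$ from $t$ to $g$, let $\psi$ be the distance to $g$ within this tree, so that $\psi(v)=f(v)-2R-2s(v)$ for $v\in T_j\setminus\{b_j\}$;
\item on the link of an end $y\ne t$ of $T_j$, at distance $x$ from $y$, put $\psi=\min\{f(y)-x,\ \psi(y)+x\}$;
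\item everywhere else, put $\psi=f$.
\end{itemize}
These rules agree at the terminals by Lemma~\ref{lem:star}(i). In the third rule,
\[
f-\psi=\max\{0,\ 2R+2s(y)-2x\}.
\]
This vanishes at $x=H-z$, because layer 5 gives $s(y)\le H-R-z$. So the rules also agree at the leaves of $T_0$. In instance $t$, the function $\psi$ changes by at most one along each edge, $\psi(g)=0$, and every other vertex has a neighbor where $\psi$ is smaller by one. Therefore $\psi=d$.

\emph{The errors.} Wrong vertices occur only in three places.
\begin{itemize}
\item In $\Gamma$ there are $O(qa^2)$ errors of size $O(a^2)$.
\item Outside the arm containing $t$, the vertices of $T_j$ have $s(v)\le a$. There are $O(qa^2)$ such vertices, with errors of size $O(a^2)$. Each of the at most $q$ links from this part of $T_j$ has $O(a^2)$ errors of size $O(a^2)$.
\item The arm containing $t$ and its $\ell$ links have $O(\ell^2)$ vertices, with errors of size $O(\ell)$.
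\end{itemize}
Thus $\cE_p=O(qa^{2+2p}+\ell^{2+p})=O(qa^{2+2p})$. Also $\opt=D+2R=O(\ell)$. By Lemma~\ref{lem:sites}, the expected excess is $\Omega(q^2\ell)=\Omega(q^{2+1/(p+2)})$. Choosing $q=\Theta(k/\log^{2+2p}k)$ gives both claims.
\end{proof}

\subsection{Proofs For Section~\ref{sec:planning}}

\begin{proof}[\bf Proof of Lemma~\ref{lem:steiner}]
For $s,s'\in S_t$, at most $2t$ vertices $u$ have $d_G(u,s)\ne d_G(u,s')$. On a shortest path from $s$ to $s'$, all vertices but at most one have this property. So the diameter $D$ of $S_t$ is at most $2t$.

Assume $D>0$. Every $s\in S_t$ has some $s'\in S_t$ with $d_G(s,s')\ge D/2$. All vertices of the ball $B(s,D/8)$ are strictly closer to $s$ than to $s'$, so this ball has at most $2t$ vertices.

Cover $S_t$ by $\lambda^4$ balls of radius $D/16$, and choose a point $s\in S_t$ in each ball that meets $S_t$. The balls $B(s,D/8)$ around the chosen points cover $S_t$. Take a spanning tree of each, and join all the chosen points to one of them by shortest paths. This uses at most $\lambda^4(2t+D)\le4\lambda^4t$ edges.
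\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:planning}]
For $t=0,1,2,4,\dots$, if $S_t$ is nonempty, walk to a nearest vertex of $S_t$ and make a closed tour of a minimum Steiner tree of $S_t$. The sets are nested, and $g\in S_{t^*}$ for some $t^*\le2\cE_0$ in this sequence. By the diameter bound, the first walk costs at most $\opt+4\cE_0$. Every later set already contains the agent's position. By Lemma~\ref{lem:steiner}, the tours cost $O(\lambda^4\cE_0)$ in total.
\end{proof}

\end{document}
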